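\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\vep}{\varepsilon}

\title{Analytic free boundaries and waiting times\\ in mean field games and optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional first-order mean field games and planning problems with coupling $m^\theta$, $\theta>0$, whose data are arbitrary compactly supported probability measures. We prove that each outer free boundary is locally $C^{1,1}$. Unless it is a straight line, it consists of one strictly convex, real analytic arc, possibly preceded and followed by a segment. Along the arc, the pressure and the value function are real analytic up to the boundary. The initial segment issuing from an endpoint $a$ is present exactly when $\int|x-a|^{-1-2/\theta}\,dm_0<\infty$. Earlier results gave $C^\infty$ curves, for regular initial pressures vanishing linearly. The proofs combine estimates that are independent of the shape of the data with a degree argument for the hodograph map.
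\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with compactly supported solutions of
\begin{equation}\label{sys}
\begin{cases}
-u_t+\frac12u_x^2=m^\theta & \text{in }\R\times(0,T),\\
m_t-(mu_x)_x=0 & \text{in }\R\times(0,T),
\end{cases}
\end{equation}
where $\theta>0$. In the theory of mean field games \cite{LL}, $m$ is the density of a population of agents who dislike congestion, and $u$ is their value function. We call $p=m^\theta$ the pressure. The game with a terminal cost corresponds to the conditions
\begin{equation}\tag{MFG}\label{MFG}
m(0)=m_0,\qquad u(\cdot,T)=c_T\,m(\cdot,T)^\theta,\qquad c_T\ge0,
\end{equation}
and the planning problem to
\begin{equation}\tag{MFGP}\label{MFGP}
m(0)=m_0,\qquad m(T)=m_T.
\end{equation}
The latter describes dynamic optimal transport \cite{BB} with the additional cost $\frac1{1+\theta}\iint m^{1+\theta}$.

As P.-L. Lions observed, \eqref{sys} is elliptic in space-time wherever $m>0$, and positive data produce smooth solutions (see \cite{MM} and its references). The analysis of the free boundary $\partial\{m>0\}$ was begun by Cardaliaguet, Munoz and Porretta \cite{CMP}. They take $m_0$ positive on an interval and vanishing like a power $\alpha_0$ of the distance to its endpoints, with $m_0^\theta$ semiconvex and $C^{1,\alpha}$, and a compatible $m_T$. Their main theorem states that the free boundary consists of two Lipschitz curves. If $m_0^\theta$ is also concave near the endpoints, which forces $\alpha_0=1/\theta$, the curves are $C^{1,1}$ and bound a strictly convex region. Under this last set of hypotheses, Munoz \cite{Mu26} recently proved that the curves are $C^\infty$, that $p$ is locally Lipschitz and $u$ is locally $C^{1,1/2}$, and that $p$ is as regular up to the free boundary as $m_0^\theta$ is. To our knowledge this is the strongest regularity result available. Long time behavior is studied in \cite{Mu24}, and a Dirac initial mass with a nondegenerate target in \cite{CMP2}.

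Here we remove all of these hypotheses on the data, and improve smoothness to analyticity. We assume only that
\begin{equation}\label{data}
m_0\text{ and }m_T\text{ are compactly supported probability measures.}
\end{equation}
Both problems then have a unique variational solution (Section \ref{sec:sol}), which is the solution of \cite{CMP} for the data considered there. Set
\[
\gamma_L(t)=\min\operatorname{supp}m(t),\qquad a_0=\gamma_L(0),\qquad d(t)=\min(t,T-t).
\]
We state our results for $\gamma_L$. Those for $\gamma_R(t)=\max\operatorname{supp}m(t)$ follow by reflection.

\begin{thm}\label{thm:main}
Assume \eqref{data}, and let $m$ solve \eqref{MFG} or \eqref{MFGP}. Then $m$ is continuous in $\R\times(0,T)$, the pair $(u,m)$ is a smooth solution of \eqref{sys} in $\{m>0\}$, and we have the following.
\begin{enumerate}
\item The curve $\gamma_L$ is convex and continuous on $[0,T]$, and belongs to $C^{1,1}_{\rm loc}(0,T)$. Moreover,
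\begin{equation}\label{mainest}
0\le\ddot\gamma_L\le\frac C{d(t)^2},\qquad\text{and}\qquad p+|u_x+\dot\gamma_L|^2\le C\,\frac{x-\gamma_L(t)}{d(t)^2}\quad\text{in }\{m>0\},
\end{equation}
where $C$ depends only on $\theta$, $T$, $c_T$ and an interval containing the supports of the data.
\item Either $\gamma_L$ is affine on $[0,T]$, or there are times $0\le t_*<t^*\le T$ such that $\gamma_L$ is affine on $[0,t_*]$ and on $[t^*,T]$, and real analytic on $(t_*,t^*)$. Near each point $(\gamma_L(t),t)$ with $t_*<t<t^*$, the set $\{m>0\}$ coincides with $\{x>\gamma_L\}$, the restrictions of $p$ and $u$ to this set extend real analytically across the curve, and
\[
p_x(\gamma_L(t)^+,t)=\ddot\gamma_L(t)>0.
\]
\item For \eqref{MFG}, the second alternative can only occur with $t^*=T$.
\end{enumerate}
\end{thm}

Since \eqref{sys} is Galilean invariant, an interface of constant speed is the analogue of a stationary interface for the porous medium equation, and we call $t_*$ the \emph{waiting time}. Whether it is positive is decided by the integral
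\[
I(m_0)=\int(x-a_0)^{-1-2/\theta}\,dm_0(x)\in(0,\infty].
\]

\begin{thm}\label{thm:wait}
Let $m$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $I(m_0)<\infty$, then $\gamma_L$ is affine on $[0,\,c\min(T,I(m_0)^{-\theta/2})]$, where $c=c(\theta)>0$.
\item If $I(m_0)=\infty$, then either $\gamma_L$ is affine on the whole of $[0,T]$, or $t_*=0$.
\end{enumerate}
For \eqref{MFGP}, the time-reversed statements hold with $m_T$ in place of $m_0$.
\end{thm}

The affine alternative in part 2 cannot be omitted (Remark \ref{rem:examples}). For the power-like data of \cite{CMP}, the threshold turns out to be $2/\theta$, twice the exponent treated in \cite{Mu26}.

\begin{cor}\label{cor:power}
Assume \eqref{data}. Suppose that near $a_0$ the measure $m_0$ has a density comparable to $(x-a_0)_+^{\alpha_0}$, with $\alpha_0>-1$. For \eqref{MFGP}, suppose the same of $m_T$ at the left end of its support.
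\begin{enumerate}
\item If $\alpha_0<2/\theta$, then $\gamma_L$ is real analytic with $\ddot\gamma_L>0$ on all of $(0,T)$, and $p,u$ are real analytic up to this curve.
\item If $\alpha_0=2/\theta$, then either the same conclusion holds or $\gamma_L$ is affine on $[0,T]$.
\item If $\alpha_0>2/\theta$, then $\gamma_L$ is affine near $t=0$.
\end{enumerate}
\end{cor}

\begin{rem}
The first case contains the setting of \cite[Thm.~1.1(2)]{CMP} and \cite{Mu26}. It shows that the boundary regularity of $p$ is not limited by that of $m_0^\theta$. Our results are local in $(0,T)$ and concern the two outer interfaces. For densities which are locally bounded below inside an interval of support, there are no other interfaces (Remark \ref{rem:holes}). We do not study the closing of interior holes, or the function $u$ in $\{m=0\}$.
\end{rem}

\begin{rem}
For the porous medium equation with pressure $m^\theta$, the interface is analytic after the waiting time \cite{An}. There, however, a corner may form when the waiting ends, and waiting occurs if and only if $\rho^{-1-2/\theta}m_0([a_0,a_0+\rho])$ is bounded (see \cite{Va}). Here there is no corner, and the criterion is a summability condition of Wiener type.
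\end{rem}

The proofs use the complex Riemann invariant $W=-u_x+2i\sqrt{p/\theta}$. Where $W$ can be inverted, $t$ is an axially symmetric harmonic function of $W$ in the formal dimension $3+2/\theta$, and the free boundary lies on the axis. This is the hodograph method of gas dynamics, which Bonnemain, Gobron and Ullmo \cite{BGU} applied to \eqref{sys} for $\theta=1$. The idea of viewing the free boundary as a removable axis also drives \cite{Mu26}, in Lagrangian coordinates. Our task is to prove that $W$ really is invertible up to the boundary, for arbitrary data. We obtain the continuity of $W$ from two Bernstein-type estimates, and its injectivity from the argument principle.

When $\theta=2$, \eqref{sys} is the complex Burgers equation, familiar from matrix integrals \cite{Gu} and from frozen boundaries of dimer models \cite{KO,ADPZ}, where Beltrami equations are used in a related way. In that case $I(m_0)$ is the integral appearing in Biane's description of free convolution with a semicircle law \cite{Bi}. For general $\theta$ we replace holomorphic representation formulas by a potential-theoretic argument.

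\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:sol} constructs solutions with measure data. Section \ref{sec:est} contains the identities and a priori estimates. Parts 1 and 2 of Theorem \ref{thm:main} are proved in Section \ref{sec:fb}. Section \ref{sec:wait} deals with the affine pieces, and proves Theorem \ref{thm:wait}, part 3 of Theorem \ref{thm:main}, and Corollary \ref{cor:power}.

\section{Solutions with measure data}\label{sec:sol}

We describe $m(t)$ by its quantile function $X(\cdot,t)$, the nondecreasing map which pushes the Lebesgue measure on $(0,1)$ forward to $m(t)$. The quantile functions of the data are $X_0,X_T$, and $\gamma_L(t)=X(0^+,t)$. We set
\[
Y(s,t)=\int_0^sX(s',t)\,ds',\qquad B=\frac Ys,\qquad k=1+\frac2\theta .
\]
Thus $B(s,t)$ is the barycenter of the leftmost mass $s$, and it decreases to $\gamma_L(t)$ as $s\downarrow0$.

\begin{defn}
A \emph{regular flow} is a function $X\in C([0,1]\times[0,T])$ which is smooth in the interior, has $X_s>0$ and $X_t$ bounded, and solves
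\begin{equation}\label{flow}
X_{tt}+\theta X_s^{-2-\theta}X_{ss}=0,
\end{equation}
and for which $1/X_s$ extends continuously to $[0,1]\times[0,T]$ and vanishes at $s=0,1$.
\end{defn}

To such a flow we associate
\[
v=X_t,\quad \mu=\frac1{X_s},\quad r=\frac2{\sqrt\theta}\,\mu^{\theta/2},\quad \lambda=\sqrt\theta\,\mu^{1+\theta/2},\quad q=\frac\theta{1+\theta}\,\mu^{1+\theta},\quad W=v+ir.
\]
Note that $\mu,\lambda,q$ are constant multiples of $r^{k-1},r^k,r^{k+1}$. Equation \eqref{flow} reads $v_t=q_s$, and integration from $s=0$ gives
\begin{equation}\label{Yeq}
Y_{tt}=q=\frac\theta{1+\theta}\,Y_{ss}^{-1-\theta}.
\end{equation}

Call a probability density \emph{regular} if its support is an interval $[a,b]$ on which its $\theta$-th power is smooth, positive in $(a,b)$, with simple zeros at $a$ and $b$. We use the following facts from \cite[Thms.~1.1 and 4.3]{CMP}. For regular data, each of the two problems has a solution with $u$ Lipschitz and $m\in C_c(\R\times[0,T])$. The flow $\gamma$ of $-u_x$ is Lipschitz on $[a,b]\times[0,T]$ and $C^{2,\alpha}_{\rm loc}$ on $(a,b)\times[0,T]$. It maps $(a,b)$ increasingly onto $\{m(t)>0\}$, transports $m_0$ to $m(t)$, and satisfies $\gamma_{tt}=p_x(\gamma,t)$. Hence $X(s,t)=\gamma(X_0(s),t)$ is a regular flow, which we call a \emph{regular solution}. For \eqref{MFG}, the terminal condition gives $v=-c_Tq_s$ at $t=T$, so that
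\begin{equation}\label{term}
Y_t+c_Tq=0\quad\text{at }t=T,\qquad\text{and hence}\quad Y_t\le0\quad\text{everywhere}.
\end{equation}

For nondecreasing $Z\in L^2(0,1)$, let $\Phi(Z)=\frac1{1+\theta}\int_0^1Z_s^{-\theta}ds$, where $Z_s$ is the a.e.\ derivative, and let $\Phi=\infty$ on other functions. This is the usual internal energy $\frac1{1+\theta}\int m^{1+\theta}$. It is convex and lower semicontinuous, and
\begin{equation}\label{lattice}
\Phi(Z\wedge\tilde Z)+\Phi(Z\vee\tilde Z)=\Phi(Z)+\Phi(\tilde Z).
\end{equation}
The \emph{action} of a curve is $\int\frac12\|X_t\|^2+\Phi(X)\,dt$, with the norm of $L^2(0,1)$. It can diverge at the endpoints for singular data, so we minimize it locally.

\begin{defn}\label{def:sol}
A \emph{solution} of \eqref{MFGP} is a bounded function $X\in C([0,T];L^2(0,1))$ joining $X_0$ to $X_T$ which, on every $[t_1,t_2]\subset(0,T)$, has finite action and minimizes it among curves with the same endpoints. For \eqref{MFG} we prescribe only $X_0$, and require that on every $[t_1,T]$, $t_1>0$, the action plus $c_T\Phi(X(T))$ be finite and minimal among curves with the same value at $t_1$.
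\end{defn}

In particular, a solution of \eqref{MFG} solves \eqref{MFGP} with its own terminal measure.

\begin{prop}\label{prop:wp}
Under \eqref{data}, each problem has a unique solution, and it agrees with that of \cite[Thm.~4.3]{CMP} whenever the latter applies. Ordered quantile data give ordered solutions. Moreover, there are uniformly bounded regular solutions $X^n$ of the same problem such that
\begin{equation}\label{approx}
X^n\ge X,\qquad X^n\to X\quad\text{in }C([0,T];L^2(0,1)).
\end{equation}
\end{prop}

\begin{proof}
The solutions of \cite{CMP} satisfy Definition \ref{def:sol} by the usual verification argument. Indeed, along each path $Z(s,\cdot)$ of a competitor, $u$ decreases by at most $\int\frac12Z_t^2+p(Z,t)\,dt$. After integration in $s$, equality holds for $Z=X$, and minimality follows from the convexity of $m\mapsto m^{1+\theta}$.

The rest is a classical monotonicity argument (cf.\ \cite[Ch.~V]{Ba}). Let $\varphi\ge0$ be smooth with compact support in $(0,T)$, or in $(0,T]$ for \eqref{MFG}. The competitors $X+\delta\varphi(Z-X)$, $\delta\downarrow0$, give
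\begin{equation}\label{VI}
\int_0^T\big\langle X_t,(\varphi(Z-X))_t\big\rangle+\varphi\,\big(\Phi(Z)-\Phi(X)\big)\,dt+c_T\,\varphi(T)\big(\Phi(Z(T))-\Phi(X(T))\big)\ge0
\end{equation}
for all curves $Z$ of finite cost on the support of $\varphi$. The last term is absent for \eqref{MFGP} and when $c_T=0$. Conversely, \eqref{VI} implies minimality, on taking $\varphi=1$ where $Z\ne X$.

Given two solutions, put $E=(X-\tilde X)_+$. Use \eqref{VI} for $X$ with $Z=X\wedge\tilde X$, and for $\tilde X$ with $Z=X\vee\tilde X$. Adding and using \eqref{lattice}, we get
\begin{equation}\label{contr}
\int_0^T\varphi\|E_t\|^2+\frac12\varphi'\,\frac d{dt}\|E\|^2\,dt\le0.
\end{equation}
Thus $\|E\|^2$ is convex in time, and nonincreasing for \eqref{MFG}. This proves comparison and uniqueness.

For existence, let $b_0=\max\operatorname{supp}m_0$ and $m_0^n=(1-\frac1n)\,m_0*\eta_n+\frac1n\phi_n$. Here $\eta_n$ is a mollifier supported in $[\frac2n,\frac3n]$, and $\phi_n$ is a regular density with support $[a_0+\frac1n,b_0+4]$ which gives $[a_0,b_0]$ mass at most $m_0([a_0,a_0+\frac1n])$. Then $m_0^n$ is regular, $X_0^n\ge X_0$, and $X_0^n\to X_0$ in $L^2$. Do the same for $m_T$. The regular solutions $X^n$ are uniformly bounded, by comparison with translates of a fixed one. By \eqref{contr}, they form a Cauchy sequence in $C([0,T];L^2)$, and in $H^1$ on the support of any $\varphi$. By lower semicontinuity, the limit has locally finite cost and satisfies \eqref{VI}. Finally, $X^n\ge X$ by comparison.
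\end{proof}

\section{Structure and a priori estimates for regular flows}\label{sec:est}

In this section $X$ is a regular flow, and constants depend only on $\theta$ unless otherwise indicated. The class of regular flows is preserved by adding an affine function of $t$, by reversing, translating or restricting time, by the reflection $-X(1-s,t)$, and by the scaling
\begin{equation}\label{scale}
X\longmapsto h^{-2/(2+\theta)}X(s,ht).
\end{equation}
This scaling multiplies $W/X$ by $h$, $q/Y$ by $h^2$, and $\int_0^1X^{-k}ds$ by $h^{2/\theta}$.

\subsection{Structural identities}

We write $\kappa=\frac{2+\theta}{1+\theta}>1$ and
\[
\cM f=f_{tt}+\lambda^2f_{ss},\qquad \cA f=f_{tt}+(\lambda^2f_s)_s,\qquad \nabla f=(f_t,\lambda f_s),\qquad \Delta_k=\partial_{vv}+\partial_{rr}+\frac kr\,\partial_r .
\]

\begin{lem}
For every smooth function $h(v,r)$, we have
\begin{gather}
v_t=\lambda r_s,\qquad r_t=-\lambda v_s,\label{CR}\\
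\cM Y=(2+\theta)q,\qquad \cM Y_t=0,\qquad \cM q=\kappa\,q_t^2/q,\label{Mid}\\
\cA X=(2+\theta)v_t,\qquad \cA\big(h(v,r)\big)=(\Delta_kh)\,|\nabla v|^2,\qquad |\nabla X|^2=v^2+\tfrac{\theta^2}4r^2 .\label{Aid}
\end{gather}
\end{lem}

\begin{proof}
The relations $v_t=q_s$ and $(1/\mu)_t=v_s$ give \eqref{CR} and $q_t=-\lambda^2v_s$. The last equation says that $\cM Y_t=0$. Differentiating it in $t$, and using that $\lambda^2$ is a multiple of $q^\kappa$, gives the formula for $\cM q$. Differentiating it in $s$ gives $\cA v=0$. Since $\lambda^2X_s=(1+\theta)q$ and $\lambda X_s=\theta r/2$, we obtain the formulas for $\cM Y$, $\cA X$ and $\nabla X$. Next, $\lambda^2(1/\mu)_s=-q_s$, so that $\cA(r^{1-k})=0$, that is, $\cA r=k|\nabla r|^2/r$. By \eqref{CR}, the vectors $\nabla v$ and $\nabla r$ are orthogonal and have equal length. The chain rule completes the proof.
\end{proof}

The system \eqref{CR} is a Beltrami equation with smooth coefficients. In local isothermal coordinates, oriented like $(t,s)$, the function $W$ is holomorphic. In particular, a nonconstant $W$ is open and obeys the argument principle. Its Jacobian is
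\begin{equation}\label{jac}
v_tr_s-v_sr_t=|\nabla v|^2/\lambda .
\end{equation}

\subsection{Estimates on the density and the velocity}

The first estimate controls the density by the motion of the barycenters.

\begin{lem}\label{lem:q}
If $X>0$ and $h|Y_t|\le\Lambda Y$ for $|t-t_0|\le h$, then $h^2q(s,t_0)\le C(\theta,\Lambda)\,Y(s,t_0)$.
\end{lem}

\begin{proof}
We may take $t_0=0$ and $h=1$. Let $\zeta=1-t^2$ and
\[
P=\zeta^2q+(2+\theta)\frac{Y_t^2}Y-KY,\qquad K>(2+\theta)\Lambda^2 .
\]
Then $\limsup P\le0$ at the boundary of $(0,1)\times(-1,1)$. By \eqref{Mid} and the convexity of $(a,b)\mapsto a^2/b$,
\begin{align*}
\cM(\zeta^2q)&=(\zeta^2)''q+4\zeta\zeta'q_t+\kappa\zeta^2q_t^2/q\ge-Cq,\\
\cM\Big(\frac{Y_t^2}Y\Big)&\ge\frac2Y\Big(q-\frac{Y_t^2}Y\Big)^2-(2+\theta)\,q\,\frac{Y_t^2}{Y^2}\ge\frac{2q^2}Y-(6+\theta)\Lambda^2q .
\end{align*}
Hence $\cM P\ge(2+\theta)\,q\,\big(2q/Y-K-C(\theta,\Lambda)\big)$. Where $P>0$ we have $q/Y\ge K-(2+\theta)\Lambda^2$, so $\cM P>0$ there if $K$ is large. Thus $P$ has no positive maximum, and $P\le0$.
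\end{proof}

The second estimate controls the velocity by the density. It is one-sided, which allows a weight that is integrable at $t=0$. This will matter in Section \ref{sec:wait}.

\begin{lem}\label{lem:v}
Let $0<b\le1$ and $\psi(t)=t^{-b}(1-t)^{-1}$. If $X>0$ on $[0,1]^2$ and $r\le\Lambda\psi X$, then $v\ge-C(\theta,b,\Lambda)\,\psi X$. If $b=1$, then also $v\le C(\theta,\Lambda)\,\psi X$.
\end{lem}

\begin{proof}
The second claim follows from the first by reversing time. Let $f=\psi X$, let $L=L(\theta,b)\ge1$ be a large constant, and put $N^2=\sup\,(v_-^2+Lr^2)/f^2<\infty$. We assume that $N^2>\max(16,8L^2\Lambda^2)$, and derive a contradiction.

For small $\delta>0$, let $Q=v_-^2+Lr^2+\delta\log r$. Since $r=0$ at $s=0,1$ and $f\to\infty$ at $t=0,1$, the quotient $Q/f^2$ has an interior maximum, whose value tends to $N^2$ as $\delta\to0$. At the maximum point, for $\delta$ small, we have $Q\ge N^2f^2/2$, and therefore
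\[
L^2r^2\le Q/4,\qquad \delta L\le Q,\qquad v<0,\qquad Q/2\le v^2\le2Q,\qquad |v|/X\ge2\psi .
\]
By \eqref{Aid},
\[
\cA Q=\Big(2+2(k+1)L+\frac{(k-1)\delta}{r^2}\Big)|\nabla v|^2,\qquad |\nabla Q|^2=\Big(4v^2+\Big(2Lr+\frac\delta r\Big)^2\Big)|\nabla v|^2 .
\]
Set $g=|\nabla f|/f$, which equals $|\nabla Q|/(2Q)$ at this point. The last two displays give
\begin{equation}\label{gL}
g^2+\frac{|\nabla v|^2}{v^2}\le\frac CL\,\frac{\cA Q}Q .
\end{equation}
Because $v$ is negative,
\[
g\ge-\frac{f_t}f=\frac{|v|}X+\frac bt-\frac1{1-t}\ge c(b)\Big(\frac{|v|}X+\frac1t+\frac1{1-t}\Big)>0 .
\]
The second-order condition at the maximum now yields
\[
\frac{\cA Q}Q\le\frac{\cA(f^2)}{f^2}=2g^2+2\Big((2+\theta)\frac{v_t}X+2\frac vX\frac{\psi'}\psi+\frac{\psi''}\psi\Big)\le C(\theta,b)\Big(g^2+\frac{|\nabla v|^2}{v^2}\Big).
\]
This contradicts \eqref{gL} if $L$ is large.
\end{proof}

Combining the two lemmas, we obtain bounds that do not depend on the shape of the data.

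\begin{prop}\label{prop:univ}
Let $D=\max X-\min X$ and $\gamma_L=X(0,\cdot)$. Then $\gamma_L$ is convex, and
\begin{equation}\label{univ}
q\le\frac{CD}{d(t)^2}\min(s,1-s),\qquad \ddot\gamma_L\le\frac{CD}{d(t)^2},\qquad |W-\dot\gamma_L|^2\le\frac{CD}{d(t)^2}\,(X-\gamma_L).
\end{equation}
\end{prop}

\begin{proof}
Fix $t_0$, let $d=d(t_0)$, and translate $X$ so that $D\le X\le2D$. The function $Y(s,\cdot)$ is convex with values in $[sD,2sD]$, so $|Y_t|\le2Y/d$ for $|t-t_0|\le d/2$. Lemma \ref{lem:q} and reflection give the first inequality. Since $B_{tt}=q/s$, the convexity of $\gamma_L$ and the second inequality follow as $s\to0$.

The first inequality also gives $X_s\ge c\,(Ds/d(t)^2)^{-1/(1+\theta)}$. Integrating in $s$, we find
\[
r^2\le C\big(Ds/d(t)^2\big)^{\theta/(1+\theta)}\le CD\,d(t)^{-2}(X-\gamma_L).
\]
Now fix $s_0$, put $\vep=X(s_0,t_0)-\gamma_L(t_0)\in(0,D]$, and let $\ell$ be the tangent line to $\gamma_L$ at $t_0$. The flow $\tilde X=X-\ell+\vep$ satisfies $\tilde X\ge X-\gamma_L+\vep$. With $h=\frac d2\sqrt{\vep/D}$, we thus have $hr\le C\tilde X$ for $|t-t_0|\le h$. Lemma \ref{lem:v} with $b=1$, rescaled to this interval, gives $|v(s_0,t_0)-\dot\ell|\le C\vep/h\le C\sqrt{D\vep}/d$.
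\end{proof}

\subsection{Energy and positivity estimates}

By \eqref{univ}, $\lambda^2\le C\min(s,1-s)^\kappa$ locally in time. The cutoffs $\xi_j=\min\big(1,(j\min(s,1-s)-1)_+\big)$ therefore satisfy $\iint|\nabla\xi_j|^2\le Cj^{1-\kappa}\to0$. Consequently, \emph{no boundary terms arise at $s=0,1$ when we integrate by parts with bounded functions $f$ such that $\nabla f\in L^2$.} Testing $\cA v=0$ with $v\varphi^2\xi_j^2$, we also obtain
\begin{equation}\label{cacc}
\iint\varphi^2|\nabla v|^2\le4\iint v^2|\nabla\varphi|^2
\end{equation}
whenever $\varphi$ and $\nabla\varphi$ are bounded and $\varphi$ vanishes near $t=0$ and $t=T$.

Our last estimate says that a trajectory cannot meet the vacuum between two times at which the density is positive.

\begin{lem}\label{lem:pos}
Let $0<s_1<s_2<1$, $0\le t_1<t_2\le T$ and $0<\delta\le1$. If $q\ge\delta$ on $[s_1,s_2]\times\{t_1,t_2\}$, then
\[
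q\ge c(\theta,T)\,\delta\,(s-s_1)(s_2-s)\qquad\text{in }[s_1,s_2]\times[t_1,t_2].
\]
For a regular solution of \eqref{MFG} and $t_2=T$, no assumption at $t_2$ is needed, and $c$ also depends on $c_T$.
\end{lem}

\begin{proof}
Let $\psi=(s-s_1)(s_2-s)$, $\omega=1+t(3T-t)$ and $\phi=\omega^{-1-\theta}$. Let $\nu$ be the minimum of $q/(\psi\phi)$. At a minimum point we have $\lambda^2/\psi\le C\nu^\kappa$. If the point lies at a time where $q\ge\delta$ is assumed, then $\nu\ge\delta$. If it is interior, then $\cM(\nu\psi\phi)\le\cM q$ there, and \eqref{Mid} gives
\[
\frac{2(1+\theta)}\omega=\frac{\phi''}\phi-\kappa\Big(\frac{\phi'}\phi\Big)^2\le\frac{2\lambda^2}\psi .
\]
So $\nu\ge c$. For \eqref{MFG} we have $q_t=-\lambda^2v_s=c_T\lambda^2q_{ss}$ at $t=T$. At a minimum on this line, it follows that $(1+\theta)T/\omega\le2c_T\lambda^2/\psi$, and again $\nu\ge c$.
\end{proof}

\section{Analysis of the free boundary}\label{sec:fb}

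From now on $X$ is the solution with data \eqref{data}, and $X^n$ are the approximations \eqref{approx}.

\subsection{Convexity and $C^{1,1}$ regularity}

\begin{proof}[Proof of Theorem \ref{thm:main}, interior regularity and part 1]
By \eqref{approx}, $Y^n\to Y$ uniformly. Since $\gamma_L\le\gamma_L^n\le B^n(s,\cdot)$ for all $s$, we get $\gamma_L^n\to\gamma_L$ pointwise on $[0,T]$. By Proposition \ref{prop:univ}, $\gamma_L$ is convex and satisfies the first bound in \eqref{mainest}, and $\gamma_L^n\to\gamma_L$ in $C^1_{\rm loc}(0,T)$. Convexity gives upper semicontinuity at $0$ and $T$. Lower semicontinuity follows by comparing $X$ with a regular solution of \eqref{MFGP} whose data have supports $[\gamma_L(0)-\delta,\gamma_L(0)]$ and $[\gamma_L(T)-\delta,\gamma_L(T)]$. By Dini's theorem,
\begin{equation}\label{dini}
0\le X(s,t)-\gamma_L(t)\le2\big(B(2s,t)-\gamma_L(t)\big)\to0\quad\text{as }s\to0,\text{ uniformly in }t.
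\end{equation}

By \eqref{univ}, the $W^n$ are uniformly bounded, locally in time. Since $q_s=v_t$ and $q_t=-\lambda^2v_s$, inequality \eqref{cacc} bounds $q^n$ in $H^1_{\rm loc}$. By \eqref{Mid}, $q^n$ satisfies the maximum and minimum principles. For such a function of two variables, Lebesgue's lemma states that $(\operatorname{osc}_{D_\rho}q^n)^2\log(R/\rho)\le\pi\iint_{D_R}|Dq^n|^2$ on concentric discs $D_\rho\subset D_R$ (see \cite[Section 3.3]{CMP}, where it is used in Eulerian variables). Together with \eqref{univ}, this shows that a subsequence of $q^n$ converges locally uniformly on $[0,1]\times(0,T)$ to a continuous function $q$. We have $Y_{tt}=q$ for each $s$, and we define $\mu,r,\lambda$ from $q$ as before.

In the open set $\cO=\{q>0\}$, the gradients of $X^n$ are locally bounded, and \eqref{flow} is locally uniformly elliptic. By interior elliptic estimates, $X^n\to X$ in $C^\infty_{\rm loc}(\cO)$. Thus \eqref{flow}, \eqref{CR} and \eqref{univ} hold in $\cO$. By Fatou's lemma, $\int_0^1\mu^{-1}ds<\infty$, so $\mu(\cdot,t)>0$ a.e.\ for each $t$. Hence $m$ is given by $m(X(s,t),t)=\mu(s,t)$ on the image of $\cO$, which is open, and vanishes elsewhere. It is continuous, because $\mu$ is continuous and vanishes off $\cO$.

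Finally, \eqref{flow} says that the form $-v\,dx+(\frac12v^2-p)\,dt$ is closed in $\{m>0\}$. Its local primitive is the value function $u$. This gives \eqref{sys} and the second bound in \eqref{mainest}.
\end{proof}

\begin{rem}\label{rem:holes}
Suppose that each datum is a density whose support is an interval, and which is locally bounded below in its interior. Then the data of $q^n$ are locally bounded below in $(0,1)$, uniformly in $n$. Lemma \ref{lem:pos} gives $\cO=(0,1)\times(0,T)$, so that $\{m>0\}=\{\gamma_L<x<\gamma_R\}$ for $0<t<T$.
\end{rem}

\subsection{The hodograph map and analyticity}

We need a classical fact about axially symmetric potentials.

\begin{lem}\label{lem:axis}
Let $k>1$. A bounded smooth solution of $\Delta_k\tau=0$ in an upper half-disc centered at $(\xi,0)$ extends to a real analytic function of $(v,r^2)$ near $(\xi,0)$.
\end{lem}

\begin{proof}
After shrinking and rescaling, we work in the unit half-disc centered at the origin, and $f(\phi)=\tau(\cos\phi,\sin\phi)$ is bounded and continuous on $(0,\pi)$. By \cite{Hu}, the Poisson integral
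\[
P(v,r)=c_k\int_0^\pi\!\!\int_0^\pi\frac{(1-v^2-r^2)\,f(\phi)\sin^k\phi\,\sin^{k-1}\alpha}{(1+v^2+r^2-2v\cos\phi-2r\sin\phi\cos\alpha)^{1+k/2}}\,d\alpha\,d\phi
\]
is a bounded solution with values $f$ on the open half-circle. It is analytic in the whole disc and even in $r$. Since $r^{1-k}$ is a solution which blows up on the axis, the maximum principle gives $|\tau-P|\le\delta r^{1-k}$ for every $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Suppose that $\gamma_L$ is not affine. Let $[0,t_*]$ and $[t^*,T]$ be the maximal, possibly trivial, end intervals on which it is affine. Since $\gamma_L\in C^1(0,T)$, we have $t_*<t^*$. For the same reason, given $t_0\in(t_*,t^*)$, we can choose $t_*<t_1<t_0<t_2<t^*$ with
\[
\dot\gamma_L(t_1)<\xi:=\dot\gamma_L(t_0)<\dot\gamma_L(t_2).
\]

\emph{Step 1: Positivity near the boundary.} The curve $\gamma_L$ is affine neither on $[0,t_1]$ nor on $[t_2,T]$. The same is therefore true of $B(s,\cdot)$ for all $s\le s_0$, if $s_0$ is small. As $B_{tt}=q/s$, the function $q(s,\cdot)$ is positive at some time in $(0,t_1)$ and at some time in $(t_2,T)$. Applying Lemma \ref{lem:pos} to $X^n$, between these times and on a small interval around $s$, we get $q(s,\cdot)>0$ on $[t_1,t_2]$.

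Thus, on the rectangle $\mathcal R=\{t_1\le t\le t_2,\ 0\le s\le s_0\}$, the map $W$ is smooth with $r>0$ for $s>0$. By \eqref{univ} and \eqref{dini}, it extends continuously to $s=0$, with the values $\dot\gamma_L(t)$.

\emph{Step 2: Inversion of $W$.} The side $s=0$ is mapped to a real path from $\dot\gamma_L(t_1)$ to $\dot\gamma_L(t_2)$. The other three sides are mapped to a return path in the closed upper half-plane, which avoids some disc $U$ centered at $\xi$. The closed upper half-plane with $U$ removed is simply connected. Hence $W(\partial\mathcal R)$ winds exactly once around each point of $U^+=U\cap\{r>0\}$. By the argument principle, each such point has exactly one preimage in $\mathcal R$, and that preimage is simple. So $W$ has a smooth inverse $(t,s)=(\tau,\sigma)(v,r)$ on $U^+$.

\emph{Step 3: Extension across the axis.} Inverting \eqref{CR}, we find
\begin{equation}\label{hodo}
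\sigma_r=\lambda\tau_v,\qquad \sigma_v=-\lambda\tau_r .
\end{equation}
Since $\lambda$ is a multiple of $r^k$, this gives $\Delta_k\tau=0$. Moreover, $t_1\le\tau\le t_2$. By Lemma \ref{lem:axis}, $\tau$ is analytic in the variables $v$ and $p=\theta r^2/4$ near $(\xi,0)$. As $r\to0$ we have $\sigma\to0$ by Step 1, and therefore
\begin{equation}\label{inverse}
\dot\gamma_L(\tau(v,0))=v .
\end{equation}
Since $\dot\gamma_L$ is nondecreasing and locally Lipschitz, \eqref{inverse} forces $\tau_v(\xi,0)>0$. Also $\tau(\xi,0)=\lim_{s\to0}\tau(W(s,t_0))=t_0$. Hence $\dot\gamma_L$ is analytic near $t_0$, and $\ddot\gamma_L(t_0)=1/\tau_v(\xi,0)>0$.

\emph{Step 4: Return to the variables $(x,t)$.} Let $x=X(\sigma,\tau)$. From $dx=v\,d\tau+\mu^{-1}d\sigma$ and \eqref{hodo},
\[
x_v=v\tau_v-\theta p\,\tau_p,\qquad x_p=\tau_v+v\tau_p .
\]
So $x$ also extends analytically near $(\xi,0)$. The Jacobian of $(v,p)\mapsto(\tau,x)$ is $\tau_v^2+\theta p\,\tau_p^2$, which is positive at $(\xi,0)$. The local inverse of this map is analytic near $(\gamma_L(t_0),t_0)$, and by Steps 1 and 2 it agrees with $(-u_x,m^\theta)$ for $x>\gamma_L(t)$. Thus $p$, $u_x$ and $u_t=\frac12u_x^2-p$ extend analytically. Finally, evaluating $v_t+vv_x=p_x$ on the boundary, where $v=\dot\gamma_L$, gives $p_x=\ddot\gamma_L$.
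\end{proof}

\section{Waiting times}\label{sec:wait}

Note that $I(m_0)=\int_0^1(X_0-a_0)^{-k}ds$.

\subsection{Sufficiency of the integral condition}

We show that a finite integral forces the pressure to vanish at least quadratically for some time. The following barriers play the role of a Green function.

\begin{lem}\label{lem:G}
For $0<\vep<1/8$, there are smooth functions $G_\vep(y,r)$ on $\R\times[0,\infty)$ such that, for $y,r>0$,
\[
G_\vep>0,\qquad -\Delta_kG_\vep\ge\frac1{2\vep^2}\mathbf 1_{\{|(y,r)-(2,1)|<\vep\}},\qquad\text{and}\qquad G_\vep\le C(\theta)\,y^{-k-1}\ \text{ if }r\le y/4 .
\]
Here $\Delta_k$ acts in the variables $(y,r)$.
\end{lem}

\begin{proof}
The function $H=y(1+y^2+r^2)^{-1-k/2}$ satisfies $-\Delta_kH=(k+2)(k+4)\,y(1+y^2+r^2)^{-3-k/2}$. Let $\varrho=(|(y,r)-(2,1)|^2+\vep^2)^{1/2}$ and $\Gamma=-\log\varrho-2k\varrho$. For the planar Laplacian, $\Delta\log\varrho=2\vep^2/\varrho^4$ and $\Delta\varrho\ge1/\varrho$. Hence $-\Delta_k\Gamma\ge2\vep^2/\varrho^4-C$ in the disc of radius $1/4$ about $(2,1)$. Let $\eta$ be a cutoff supported in this disc, and equal to $1$ on the concentric disc of radius $1/8$. Then $G_\vep=KH+\eta\Gamma$ has the required properties for a large $K=K(\theta)$.
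\end{proof}

\begin{prop}\label{prop:thin}
There is $\iota=\iota(\theta)>0$ with the following property. Let $X$ be a regular flow which is positive on $[0,1]\times[0,T]$, and let $I=\int_0^1X(s,0)^{-k}ds$. If $0<2h\le T$ and $h^{2/\theta}I\le\iota$, then $h\,r(\cdot,h)\le X(\cdot,h)$.
\end{prop}

\begin{proof}
Let $b=2/(k+1)\in(0,1)$. The quantity $h^{1-b}\max_{t\le h}(t^br/X)$ is continuous in $h$ and tends to $0$ with $h$. If the conclusion fails, we may decrease $h$ until this quantity equals $1$, and then rescale by \eqref{scale} to $h=1$. Then $T\ge2$, $I\le\iota$, and
\[
r\le t^{-b}X\quad\text{for }0<t\le1,\qquad\text{with equality at some }z_0=(s_0,t_0)\in(0,1)\times(0,1].
\]
Write $W(z_0)=v_0+ir_0$, so that $X(z_0)\le r_0$. All constants below depend only on $\theta$.

\emph{Step 1: Estimates for early times.} Lemma \ref{lem:v} gives $-Ct^{-b}X\le v\le CX/t$ for $t\le3/4$. As $b<1$, the lower bound integrates to $X(s,t)\ge cX(s,0)$. Therefore
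\begin{equation}\label{mass}
sX(s,t)^{-k}\le\int_0^1X(s',t)^{-k}ds'\le CI\qquad\text{for }t\le3/4 .
\end{equation}
We also have $|Y_t|\le CY/t$ for these times. For $t\le1/2$, Lemma \ref{lem:q} then gives $t^2q\le CsX\le CIX^{k+1}$, that is,
\begin{equation}\label{early}
r\le CI^{1/(k+1)}\,t^{-b}X\qquad\text{for }t\le1/2 .
\end{equation}
In particular, $t_0>1/2$ if $\iota$ is small.

Let $S=(0,1)\times(\frac14,\frac13)$. Apply \eqref{cacc} with $\varphi=\zeta(t)X^{-1-k/2}$, where $\zeta$ equals $1$ on $[\frac14,\frac13]$ and is supported in $(\frac18,\frac12)$. Since $|v|+|\nabla X|\le CX$ there, we get $\iint_SX^{-k-2}|\nabla v|^2\le CI$. By \eqref{mass} and the Cauchy--Schwarz inequality,
\begin{equation}\label{slab}
\iint_S\big(X^{-k}+X^{-k-1}|v_t|\big)\le CI .
\end{equation}

\emph{Step 2: A subsolution.} For $0<t<2$, define
\[
y=v_0+2r_0-v,\qquad w=\Big(\frac{2+\theta}2\,(2-t)\,y-X\Big)_+ .
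\]
By \eqref{Aid}, $\cA$ annihilates the expression in parentheses, so $\cA w\ge0$ weakly. Moreover, $w$ vanishes near $t=2$, $w(z_0)>r_0$, and
\begin{equation}\label{supp}
0<X+w\le(2+\theta)\,y\qquad\text{in }\{w>0\}.
\end{equation}
Let $G=G_\vep(y/r_0,r/r_0)$. Let $\chi(t)\ge0$ be smooth, equal to $0$ for $t\le\frac14$ and to $1$ for $t\ge\frac13$. Both $w$ and $G$ are bounded, and by \eqref{cacc} their gradients $\nabla w,\nabla G$ are square integrable locally in time. Testing $\cA w\ge0$ with $\chi G_+$ gives $\iint\nabla w\cdot\nabla(\chi G)\le0$, because $G>0$ in $\{w>0\}$. Hence
\begin{equation}\label{green}
\iint\chi w\,(-\cA G)=\iint\nabla G\cdot\nabla(\chi w)\le\iint\chi'(wG_t-Gw_t)=-\iint_SG\,(\chi''w+2\chi'w_t).
\end{equation}

\emph{Step 3: Comparison of the two sides.} The integrand on the left of \eqref{green} is nonnegative, by \eqref{Aid}, \eqref{supp} and Lemma \ref{lem:G}. Let $V$ be a neighborhood of $z_0$ on which $\chi w>r_0$. Since $W$ is open, $W(V)$ contains the disc $U_\vep$ of radius $\vep r_0$ about $W(z_0)$ when $\vep$ is small. By \eqref{jac} and the area formula,
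\[
\iint\chi w\,(-\cA G)\ge\frac{r_0}{2\vep^2r_0^2}\iint_{V\cap W^{-1}(U_\vep)}|\nabla v|^2\ge\frac{c\,r_0}{\vep^2r_0^2}\iint_{U_\vep}r^k\,dv\,dr\ge c\,r_0^{k+1}.
\]
In $S\cap\{w>0\}$, \eqref{early} and \eqref{supp} give $r\le y/4$ if $\iota$ is small, so that $G\le Cr_0^{k+1}y^{-k-1}$. In this set we also have $|v|\le CX\le Cy$, and hence $w+|w_t|\le C(y+|v_t|)$. By \eqref{supp} and \eqref{slab}, the right side of \eqref{green} is at most $Cr_0^{k+1}I$. Thus $I\ge c(\theta)$, which is impossible if $\iota$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wait}, part 1]
Let $h_0=\min\big(T/2,(\iota/I(m_0))^{\theta/2}\big)$. If $\gamma_L$ is not affine on $[0,h_0]$, there is $h\in(t_*,t^*)$ with $h<h_0$. Let $\ell$ be the tangent line to $\gamma_L$ at $h$. The regular flows $X^n-\ell+\frac1n$ are positive, and their initial values are at least $X_0-a_0$. Applying Proposition \ref{prop:thin} and letting $n\to\infty$, we obtain
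\[
p(x,h)\le\frac\theta{4h^2}\,(x-\gamma_L(h))^2 .
\]
This contradicts the inequality $p_x(\gamma_L(h)^+,h)>0$ of Theorem \ref{thm:main}.
\end{proof}

\subsection{Necessity of the integral condition}

If $\gamma_L$ agrees with an affine function $\ell$ on some interval, then $X^n\ge X\ge\ell$ at all times, by convexity. We first show that the boundary can leave this line only if the nearby mass comes very close to it.

\begin{lem}\label{lem:focus}
Let $\gamma_L=\ell$ on $[t_1,t_2]$, with $t_1<t_2$. Assume either that
\begin{itemize}
\item[(a)] $\gamma_L(T)>\ell(T)$, or that
\item[(b)] $X$ solves \eqref{MFG} and $\dot\ell<0$.
\end{itemize}
Then there is $K$ such that $\min_{[t_1,T]}\big(B(s,\cdot)-\ell\big)\le Ks^{1/k}$ for all small $s$.
\end{lem}

\begin{proof}
Fix a small $\bar s>0$. On $[0,\bar s]\times[t_1,T]$, define
\[
Z=s\ell(t)+K_1(1+t^2)\,s^{1+1/k}+K_2\,\bar s^{1/k}\Big(t-\frac{t_1+t_2}2\Big)s .
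\]
Since $(1-\frac1k)(1+\theta)=1+\frac1k$, we can choose $K_1=K_1(\theta)$ so that
\begin{equation}\label{subsol}
Z_{tt}>\frac\theta{1+\theta}\,Z_{ss}^{-1-\theta}.
\end{equation}
Next choose $K_2>0$ so that $Z\le s\ell$ at $t=t_1$, and $K$ so that $Z\le s(\ell+K\bar s^{1/k})$ throughout. These constants do not depend on $\bar s$.

Suppose that $B(\bar s,\cdot)-\ell>K\bar s^{1/k}$ on $[t_1,T]$. Then $Z\le Y\le Y^n$ on the sides $s=0$, $s=\bar s$ and $t=t_1$. By \eqref{Yeq} and \eqref{subsol}, $Z-Y^n$ has no interior maximum. In case (a), we also have $Z\le Y^n$ at $t=T$, if $\bar s$ is small. In case (b), at a positive maximum on $t=T$ we would have $Y^n_t\le Z_t$ and $Y^n_{ss}\ge Z_{ss}$. By \eqref{term} and \eqref{subsol}, this would give
\[
0=Y_t^n+c_Tq^n\le Z_t+c_TZ_{tt}\le s\,(\dot\ell+C\bar s^{1/k})<0 .
\]
In both cases, then, $Z\le Y^n$, and so $Z\le Y$. Dividing by $s$ and letting $s\to0$ at $t=t_2$, we get $\gamma_L(t_2)>\ell(t_2)$, a contradiction.
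\end{proof}

In the opposite direction, the mass cannot stay close to the line for a whole interval of time.

\begin{lem}\label{lem:sum}
Let $\gamma_L=\ell$ on an interval $J$, and let $\beta(s)>0$.
\begin{itemize}
\item[(i)] If $B(s,\cdot)-\ell\le\beta(s)$ on $J$ for some $s\in(0,1)$, then $\beta(s)\ge c(\theta)\,|J|^{2/(2+\theta)}s^{1/k}$.
\item[(ii)] If $B(s,\cdot)-\ell\le\beta(s)$ on $J$ for all small $s$, and $\gamma_L$ is not affine on $[0,T]$, then the series $\sum_j2^{-j}\beta(2^{-j})^{-k}$ converges.
\end{itemize}
\end{lem}

\begin{proof}
Subtracting $\ell$ from $X$ and $X^n$, we may assume that $\ell=0$. Fix $s$, and write $\beta=\beta(s)$. For large $n$ and $t\in J$, we have $0\le Y^n\le2s\beta$ on $(0,s)$, and hence $0\le X^n\le4\beta$ on $(0,s/2)$. Let $J'$ be the middle half of $J$. Jensen's inequality, applied to $X^n_s$, and the convexity relation $Y^n_{tt}=q^n$ give, respectively, the two bounds
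\begin{equation}\label{twosided}
c\,|J|\Big(\frac s\beta\Big)^{1+\theta}\le\frac1s\int_{J'}\int_0^{s/2}q^n\le\frac{Cs\beta}{|J|}.
\end{equation}
This proves (i).

For (ii), we allow constants to depend on $J$ and $X$. By (i), $s\le C\beta^k$. Hence \eqref{twosided} shows that the mean of $(r^n)^{k+1}$ over $(0,s/2)\times J'$ is at most $C\beta^{k+1}$. Since $X^n\ge0$, integration by parts in $v_t=q_s$ gives, in the sense of distributions,
\[
\frac12\frac{d^2}{dt^2}\int_0^{s/2}(X^n)^2\ge\int_0^{s/2}\big((v^n)^2-C(r^n)^2\big).
\]
Let $J''$ be the middle half of $J'$. Testing this inequality with a cutoff in time, we see that the mean of $|W^n|^2$ over $(0,s/2)\times J''$ is at most $C\beta^2$. By Jensen's inequality,
\begin{equation}\label{dyadic}
\int_{J''}\int_{s/4}^{s/2}|W^n|^{-k}\ge c\,s\,\beta(s)^{-k}\qquad\text{for all large }n .
\end{equation}

We now bound the left side by means of a conservation law. Let $\phi=\arg W\in(0,\pi)$, and write $\lambda=c_\theta r^k$. For any regular flow, \eqref{CR} gives
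\begin{equation}\label{cons}
\partial_t|W|^{-k}=-k\lambda|W|^{-k-2}(vr_s-rv_s)=-kc_\theta\,\partial_s\int_0^\phi\sin^k\alpha\,d\alpha ,
\end{equation}
and the flux on the right is bounded in terms of $\theta$ alone. As $\gamma_L$ is not affine, there is $t_3\in(0,T)$ with $\dot\gamma_L(t_3)\ne0$. By \eqref{univ},
\[
|W^n(s,t_3)-\dot\gamma_L^n(t_3)|^2\le C\big(B^n(2s_0,t_3)-\gamma_L^n(t_3)\big)\qquad\text{for }s\le s_0 .
\]
If $s_0$ is small, it follows that $|W^n(\cdot,t_3)|\ge|\dot\gamma_L(t_3)|/2$ on $(0,s_0)$ for all large $n$. By \eqref{cons}, $\int_0^{s_0}|W^n(s,t)|^{-k}ds\le C$ for all $t\in(0,T)$ and all large $n$. Summing \eqref{dyadic} over finitely many dyadic values of $s$, we obtain a bound independent of their number. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wait}, part 2]
Suppose that $\gamma_L$ is not affine, and that $\gamma_L=\ell$ on $[0,t_*]$ with $t_*>0$. Apply Lemma \ref{lem:focus}(a) with $[t_1,t_2]=[t_*/2,t_*]$. Since $B(s,\cdot)$ is convex, we get, for small $s$,
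\[
B(s,\cdot)-\ell\le\beta(s):=\max\big(X_0(s)-a_0,\,Ks^{1/k}\big)\qquad\text{on }[0,t_*/2].
\]
By Lemma \ref{lem:sum}(ii), $\sum_j2^{-j}\beta(2^{-j})^{-k}<\infty$. The terms tend to zero, so $\beta(2^{-j})=X_0(2^{-j})-a_0$ for all large $j$. As $X_0$ is monotone, it follows that $I(m_0)<\infty$. The statements about $m_T$ follow by reversing time.
\end{proof}

\subsection{The terminal cost problem and power-like data}

For \eqref{MFG}, the functions $B(s,\cdot)$ and $\gamma_L$ are nonincreasing, by \eqref{term}.

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
Suppose that $t_*<t^*<T$, with $\gamma_L=\ell$ on $[t^*,T]$, and fix $t^*<t_1<t_2<T$. Since $\gamma_L(0)>\ell(0)$, the time-reversed form of Lemma \ref{lem:focus}(a) applies to the interval $[t^*,t_1]$. For each small $s$, it gives a time in $[0,t_1]$ at which $B(s,\cdot)-\ell\le Ks^{1/k}$. After increasing $K$, there is also such a time in $[t_2,T]$. This follows from Lemma \ref{lem:focus}(b) if $\dot\ell<0$, and from the monotonicity of $B(s,\cdot)$ if $\dot\ell=0$. By convexity, $B(s,\cdot)-\ell\le Ks^{1/k}$ on $[t_1,t_2]$. This contradicts Lemma \ref{lem:sum}(ii).
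\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
We have $I(m_0)<\infty$ if and only if $\alpha_0>2/\theta$, and likewise for $m_T$. By Theorems \ref{thm:main} and \ref{thm:wait}, it only remains to rule out $\gamma_L=\ell$ on $[0,T]$ when $\alpha_0<2/\theta$.

In that case, $B(s,0)-\ell(0)=o(s^{1/k})$. Moreover, for each small $s$ there is a time in $[T/2,T]$ at which $B(s,\cdot)-\ell\le Ks^{1/k}$. For \eqref{MFGP}, and for \eqref{MFG} with $\dot\ell=0$, the time $T$ will do. For \eqref{MFG} with $\dot\ell<0$, we use Lemma \ref{lem:focus}(b). By convexity, for $\delta<T/2$,
\[
B(s,\cdot)-\ell\le\big(o(1)+2K\delta/T\big)s^{1/k}\qquad\text{on }[0,\delta],\text{ as }s\to0 .
\]
Lemma \ref{lem:sum}(i) gives $2K\delta/T\ge c\,\delta^{2/(2+\theta)}$, which is false for small $\delta$.
\end{proof}

\begin{rem}\label{rem:examples}
Both alternatives in Theorem \ref{thm:main} occur for \eqref{MFGP}. For fixed data and large $T$, Lemma \ref{lem:sum}(i), with $J=[0,T]$ and $s=1/2$, shows that $\gamma_L$ is not affine. If moreover $\alpha_0>2/\theta$ in Corollary \ref{cor:power}, then $0<t_*<t^*<T$. So all three pieces are present, and $\gamma_L$ is not analytic at $t_*$ or $t^*$.

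On the other hand, fix $T$ and let $X_0=X_T=Ks^{1/k}$ with $K$ large, so that $I(m_0)=\infty$. The function $K_1(1+t^2)s^{1+1/k}$ satisfies \eqref{subsol}. It lies below $Y^n$ on the boundary of $[0,1]\times[0,T]$, since $Y^n(1,\cdot)$ is affine. Hence it lies below $Y$, which gives $\gamma_L\ge0$. By convexity, $\gamma_L\equiv0$.
\end{rem}

\end{document}
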